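\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[BMO solvability without connectivity]{Square functions, BMO solvability, and absolute continuity of elliptic measure without connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

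\begin{abstract}
Mayboroda and Zhao proved that, in the complement of an Ahlfors regular set of dimension $d<n-1$, elliptic measure is $A_\infty$ exactly when the Dirichlet problem is solvable in BMO. We extend this theorem to every open set with Ahlfors regular boundary of dimension $1\le d\le n-1$ and every real operator, with no corkscrew or connectivity hypothesis.

The weak-$A_\infty$ property is equivalent to a BMO estimate in which the square is replaced by some power $p$. Solvability in $L^p$, $p\ge2$, gives the estimate with the same $p$, and this is optimal. Thus $L^2$ solvability implies classical BMO solvability, while weak-$A_\infty$ does not. This answers a question of Hofmann and Le. If the boundary is uniformly rectifiable, the equivalence holds with the classical exponent $2$ for every operator.
\end{abstract}

\maketitle

\section{Introduction}

Fefferman and Stein \cite{FS} characterized BMO by a Carleson measure estimate for the gradient of the harmonic extension. For operators with rough coefficients this estimate may fail, and Dindo\v s, Kenig and Pipher \cite{DKP} showed that in Lipschitz domains it is equivalent to the $A_\infty$ property of elliptic measure. Zhao \cite{Zh} carried the equivalence to uniform domains with Ahlfors regular boundary. Mayboroda and Zhao \cite{MZ} proved it for the degenerate operators of \cite{DFM} in the complement of a lower-dimensional set. Cao and Yabuta \cite{CY} allowed non-symmetric operators and boundaries of mixed dimension; see also \cite{FP}. All these results use Harnack chains.

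Without Harnack chains elliptic measure need not be doubling, and $A_\infty$ must be replaced by weak-$A_\infty$. In co-dimension one, Hofmann and Le \cite{HL} proved that BMO solvability always implies weak-$A_\infty$. They proved the converse for the Laplacian under a corkscrew condition, and asked whether it holds for general operators. Cao, Hidalgo-Palencia and Martell \cite{CHM} showed, again with corkscrews, that weak-$A_\infty$ gives a \emph{partial} Carleson estimate for bounded solutions, which sees one component of each Whitney region. In this paper we find the sharp estimate that holds on all components.

Let $n\ge2$ and let $d\in[1,n-1]$ be real. Throughout, $\Omega\subset\RR^n$ is an open set whose boundary $\Gamma$ is \emph{$d$-Ahlfors regular}: the measure $\sigma=\mathcal H^d|_\Gamma$ and the surface balls $\Delta(x,r)=B(x,r)\cap\Gamma$ satisfy
\[ C_0^{-1}r^d\le\sigma(\Delta(x,r))\le C_0r^d\qquad\text{for all }x\in\Gamma,\ r>0. \]
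Put $\delta(X)=\dist(X,\Gamma)$. We consider $L=-\divg(A\nabla)$, where $A$ is real, measurable, not necessarily symmetric, and
\[ A(X)\xi\cdot\xi\ge C_1^{-1}\delta(X)^{d+1-n}|\xi|^2,\qquad |A(X)|\le C_1\delta(X)^{d+1-n}. \]
For $d=n-1$ this is uniform ellipticity. We write $\omega^X$ for the elliptic measure and $u_f(X)=\int f\,d\omega^X$. The Dirichlet problem is \emph{$L^p$-solvable} if $\|Nu_f\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$ for $f\in C_c(\Gamma)$, where $Nu(x)=\sup\{|u(X)|:X\in\Omega,\ |X-x|<2\delta(X)\}$.

\begin{defn}
We write $\omega\in\text{weak-}A_\infty$ if there are $1<p<\infty$ and $C$ such that
\begin{equation}\label{RH}
\int_\Delta|f|\,d\omega^X\le C\,\omega^X(2\Delta)\Big(\fint_\Delta|f|^pd\sigma\Big)^{1/p}
\end{equation}
for all surface balls $\Delta=B\cap\Gamma$, all $X\in\Omega\setminus4B$ and all Borel functions $f$.
\end{defn}

This is the dual form of the weak reverse H\"older inequality for the Poisson kernel. If $d<n-1$, then $\omega$ is doubling and weak-$A_\infty$ is the same as $A_\infty$.

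Let $\WW$ be a Whitney decomposition of $\Omega$. For a box $I\in\WW$ of side $\ell(I)$ put
\[ e_I(u)=\ell(I)\Big(\frac1{|I|}\iint_I|\nabla u|^2dX\Big)^{1/2}. \]

\begin{defn}
Let $2\le p<\infty$. The Dirichlet problem is BMO-solvable with exponent $p$ if, for all $f\in C_c(\Gamma)$,
\begin{equation}\label{BMOp}
\sup_{x\in\Gamma,\ r>0}\ \frac1{r^d}\sum_{I\in\WW,\ I\subset B(x,r)}e_I(u_f)^p\,\ell(I)^d\le C\|f\|_{BMO(\sigma)}^p.
\end{equation}
\end{defn}

For $p=2$, \eqref{BMOp} says that $|\nabla u_f|^2\delta^{d-n+2}dX$ is a Carleson measure of norm $\lesssim\|f\|^2_{BMO}$. This is BMO solvability as defined in \cite{DKP,HL,MZ}. The condition becomes weaker as $p$ increases.

\begin{theorem}\label{thm:main}
Let $\Omega$ and $L$ be as above.
\begin{enumerate}[(i)]
\item $\omega\in\text{weak-}A_\infty$ if and only if the Dirichlet problem is BMO-solvable with some exponent.
\item If the Dirichlet problem is $L^p$-solvable and $2\le p<\infty$, then it is BMO-solvable with exponent $p$, and
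\begin{equation}\label{Lp}
\sum_{I\in\WW}e_I(u_f)^p\,\ell(I)^d\le C\|f\|_{L^p(\sigma)}^p,\qquad f\in C_c(\Gamma).
\end{equation}
\item Suppose that $\Omega$ satisfies the Harnack chain condition, or that $d=n-1$ and $\Gamma$ is uniformly rectifiable. Then $\omega\in\text{weak-}A_\infty$ if and only if the Dirichlet problem is BMO-solvable with exponent $2$.
\end{enumerate}
\end{theorem}

Harnack chains always exist when $d<n-1$ \cite[Lemma 2.1]{DFM}, so the first case of (iii) contains the main theorem of \cite{MZ}. That case is essentially known \cite{CY}; the new content lies in $d=n-1$ without Harnack chains. For $p=2$, \eqref{Lp} is the $L^2$ bound for the conical square function. The exponent in (ii) cannot be lowered:

\begin{theorem}\label{thm:example}
Let $n\ge2$ and $2\le p<\infty$. There are an $(n-1)$-Ahlfors regular set $\Gamma\subset\RR^n$ with connected complement $\Omega$, and a real symmetric uniformly elliptic operator in $\Omega$, for which the Dirichlet problem is $L^q$-solvable for every $q>p$, while \eqref{BMOp} fails, even with $\|f\|_\infty$ in place of $\|f\|_{BMO}$.
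\end{theorem}

The case $p=2$ answers the question of Hofmann and Le in the negative. Together, the two theorems say that \emph{$L^q$ solvability implies classical BMO solvability for all $\Omega$ and $L$ if and only if $q\le2$}. The domain in Theorem \ref{thm:example} has corkscrews, so the partial estimates of \cite{CHM} do not imply full ones. We do not treat bounded boundaries or $d>n-1$. Hofmann and Le also asked about the Laplacian without corkscrews, and we answer that question only under the hypotheses of (ii) with $p=2$, or of (iii).

The difficulty in Theorem \ref{thm:main} is that a Green function is comparable to $\delta$ on only some of the Whitney boxes at a given scale and location. The other boxes, which we call hidden, need not form a Carleson family. We use them to divide $\Omega$ into generations. Within one generation, the square function is controlled by a non-tangential maximal function. Across many generations, any two Green functions become nearly proportional (Proposition \ref{prop:comp}). The reason is that an $(n-1)$-dimensional boundary has at most two sides: two Green functions that stay non-proportional occupy both sides and leave no room for hidden boxes. This substitute for the boundary Harnack principle lets us sum the generations as martingale differences.

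Section \ref{s:prelim} collects background. Section \ref{s:tree} proves the square function bound on a tree of dyadic cubes, and Section \ref{s:equiv} deduces Theorem \ref{thm:main}. Theorem \ref{thm:example} is proved in Section \ref{s:example}.

\section{Preliminaries}\label{s:prelim}

Implicit constants depend on $n,d,C_0,C_1$, the exponents, and the constants in the hypotheses. We set $dm=\delta^{d+1-n}dX$. Ahlfors regularity gives $\iint_{B(x,r)}\delta^{-a}dm\lesssim r^{d+1-a}$ for $x\in\Gamma$ and $a<1$. Functions that vanish continuously on part of $\Gamma$ are extended by zero outside $\Omega$. The uncentered maximal operator of $(\Gamma,\sigma)$ is $\MM$, and $\MM_sf=\MM(|f|^s)^{1/s}$.

We use freely the interior Caccioppoli, Harnack and H\"older estimates, and the maximum principle for bounded solutions. The next lemma is standard. See \cite{DFM} for $d<n-1$, and \cite{HKM,AGMT,DK} for $d=n-1$.

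\begin{lemma}[basic estimates]\label{lm:basic}
There is $\alpha\in(0,1]$ such that the following hold for $x\in\Gamma$, $B=B(x,r)$ and $\Delta=B\cap\Gamma$.
\begin{enumerate}[(i)]
\item If $Lv=0$ or $L^*v=0$ in $2B\cap\Omega$ and $v$ vanishes continuously on $2\Delta$, then for $q>0$ and $Y\in B$,
\[ \iint_B|\nabla v|^2dm\lesssim r^{d-1}\sup_{2B}v^2,\qquad |v(Y)|\le C_q\Big(\frac{\delta(Y)}r\Big)^\alpha\Big(\frac1{r^{d+1}}\iint_{2B}|v|^qdm\Big)^{1/q}. \]
\item $\omega^X(\Gamma)=1$ and $\omega^X(\Gamma\setminus B(X,t\delta(X)))\lesssim t^{-\alpha}$. Also $\omega^X(\Delta)\gtrsim1$ for $X\in\frac45B\cap\Omega$.
\item Off the diagonal, the Green function $G(X,Y)\ge0$ is a solution for $L$ in $X$ and for $L^*$ in $Y$, and it vanishes continuously on $\Gamma$. We have $G(X,Y)\gtrsim\delta(X)^{1-d}$ if $|X-Y|\le\delta(X)/2$, and $G(X,Y)\lesssim\delta(X)^\alpha|X-Y|^{1-d-\alpha}$ otherwise. For $\varphi\in C_c^\infty(\RR^n\setminus\{X\})$,
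\begin{equation}\label{Riesz}
\int\varphi\,d\omega^X=-\iint_\Omega A\nabla\varphi\cdot\nabla G(X,\cdot)\,dY.
\end{equation}
\item If $X\in\Omega\setminus4B$, then
\begin{equation}\label{CFMS}
\omega^X(\tfrac12\Delta)\lesssim r^{d-1}\sup_BG(X,\cdot)\lesssim\omega^X(2\Delta).
\end{equation}
\end{enumerate}
\end{lemma}

When $d=n-1$ we extend $A$ by the identity outside $\Omega$. If $v$ is an $L^*$-solution as in (i), then $v^+$ and $v^-$ are continuous subsolutions in $2B$. The following estimate is in the spirit of \cite{KZ}. It also proves \eqref{CFMS} for $d=n-1$.

\begin{lemma}[Riesz measure]\label{lm:Riesz}
Let $d=n-1$, let $B$ be any ball of radius $r$, and let $v\ge0$ be a continuous $L^*$-subsolution near $\overline{2B}$, with Riesz measure $\nu=-L^*v$. Let $F\subset\overline B$ be a closed ball of radius $r/4$ or, if $B$ is centered on $\Gamma$, the set $\overline B\cap\Gamma$. Then
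\[ \nu(\tfrac12B)\lesssim r^{d-1}\sup_Bv,\qquad \sup_Bv\lesssim\sup_Fv+r^{1-d}\nu(2B). \]
\end{lemma}

\begin{proof}
The first bound follows from Caccioppoli's inequality. Let $h\ge v$ be the $L^*$-solution in $2B$ with the boundary values of $v$, and let $a=\inf_Bh-\sup_Fv$. If $a>0$, then $\phi=\min(h-v,a)\in W^{1,2}_0(2B)$ equals $a$ on $F$. The capacity of $F$ in $2B$ is $\gtrsim r^{d-1}$, so
\[ a^2r^{d-1}\lesssim\iint A^T\nabla(h-v)\cdot\nabla\phi=\int\phi\,d\nu\le a\,\nu(2B). \]
Finally, $\sup_Bv\le\sup_Bh\lesssim\inf_Bh$.
\end{proof}

Let $\DD$ be a system of dyadic cubes on $\Gamma$ \cite{Ch,DS}. Each $Q\in\DD$ has a size $\ell(Q)\in2^{\mathbb Z}$ and a center $x_Q$, with $\diam Q\le\ell(Q)$ and $\Delta(x_Q,a_0\ell(Q))\subset Q$. For some $\gamma>0$,
\begin{equation}\label{thin}
\sigma(\{x\in Q:\dist(x,\Gamma\setminus Q)\le t\ell(Q)\})\lesssim t^\gamma\sigma(Q).
\end{equation}
Put $\kappa=100n$, $B_Q=B(x_Q,\kappa\ell(Q))$ and $\Delta_Q=B_Q\cap\Gamma$.

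Our Whitney boxes are dyadic and satisfy $4\diam I\le\dist(4I,\Gamma)\le\dist(I,\Gamma)\le40\diam I$. Let $X_I$ be the center of $I$. Fix a cube $Q_I\in\DD$ of size $\ell(I)$ that contains a point of $\Gamma$ nearest to $X_I$. Then $4I\subset B_{Q_I}$, and the map $I\mapsto Q_I$ has bounded multiplicity.

The \emph{mass} of a family $\FF$ of cubes or boxes is $\sum_{Q\in\FF}\ell(Q)^d$. A \emph{tree} with top $R$ is a family $T$ of subcubes of $R$ such that $Q\in T$ and $Q\subset Q'\subset R$ imply $Q'\in T$. We put $\WW(T)=\{I:Q_I\in T\}$. Two cubes are \emph{$M$-close} if their sizes differ by a factor at most $M$ and their distance is at most $M$ times the larger size. Let $\partial_MT$ consist of the cubes that are $M$-close both to a cube in $T$ and to a cube not in $T$.

\begin{lemma}[boundary of a tree]\label{lm:bdry}
Let $T$ be a tree with top $R$. Then $\partial_MT$ has mass at most $C_M\ell(R)^d$. The function $h=\sum_{Q\in T\cap\partial_MT}1_{2\Delta_Q}$ satisfies $\int h^pd\sigma\le C_{M,p}\ell(R)^d$ for $1<p<\infty$.
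\end{lemma}

\begin{proof}
It suffices to count close pairs $Q\in T$, $Q'\notin T$. If $Q'\not\subset R$, then $\dist(Q,\Gamma\setminus R)\le C_M\ell(Q)$. Otherwise $Q'$ lies in a maximal subcube $P\notin T$ of $R$. Then $Q\not\subset P$, so $\dist(Q',\Gamma\setminus P)\le C_M\ell(Q')$. The cubes $P$ are disjoint, and \eqref{thin} gives the first assertion.

Applying this to subtrees shows that $T\cap\partial_MT$ is a Carleson family. Hence $\int h\phi\,d\sigma\lesssim\sum_Q\sigma(Q)\inf_Q\MM\phi\lesssim\int_R\MM\phi\,d\sigma$ for $\phi\ge0$. The second assertion follows by duality.
\end{proof}

The next lemma is essentially known; compare \cite{HL}.

\begin{lemma}[$L^p$ solvability]\label{lm:Dp}
For $1<p<\infty$ the following are equivalent.
\begin{enumerate}[(a)]
\item The Dirichlet problem is $L^p$-solvable.
\item There is $\vartheta>0$ such that $u_f(X)\lesssim(r/\delta(X))^\vartheta(\fint_\Delta f^pd\sigma)^{1/p}$ whenever $f\ge0$ vanishes outside $\Delta=\Delta(x,r)$ and $X\in B(x,2r)\cap\Omega$.
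\item Estimate \eqref{RH} holds.
\end{enumerate}
If they hold for $p$, then they hold for some smaller exponent, and for all $X\in\Omega$,
\begin{equation}\label{tails}
\int|f|\,d\omega^X\lesssim\sum_{i\ge1}2^{-i\alpha}\Big(\fint_{\Gamma\cap B(X,2^i\delta(X))}|f|^pd\sigma\Big)^{1/p}.
\end{equation}
In particular, for every Borel set $F$,
\begin{equation}\label{small}
\omega^X(F)\lesssim\big(\sigma(F)/\delta(X)^d\big)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Assume (a). Since $|u_f(X)|\le Nu_f$ on a surface ball of radius $\delta(X)$, the measure $\omega^X$ has a density with $L^{p'}$ norm $\lesssim\delta(X)^{-d/p}$. This gives (b).

Assume (b), and let $f\ge0$ be bounded with $\fint_\Delta f^p=1$. Lemma \ref{lm:basic}(i) with $q<1/\vartheta$ gives $u_f\lesssim1$ on $\partial B(x,3r/2)$. There $\omega^X(2\Delta)\gtrsim1$, so (c) follows from the maximum principle.

Assume (c). Cover $\Gamma\cap B(X,2^i\delta(X))\setminus B(X,2^{i-1}\delta(X))$ by boundedly many surface balls of radius $2^i\delta(X)/100$. Then \eqref{RH} and Lemma \ref{lm:basic}(ii) give \eqref{tails}. By Gehring's lemma, (c) holds for some $p_0<p$. Hence $Nu_f\lesssim\MM_{p_0}f$, which gives (a).
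\end{proof}

The last lemma is the usual stopping time for the density of elliptic measure, as in \cite{HLMN,GMT,CHM}.

\begin{lemma}[big piece]\label{lm:big}
Let $\omega\in\text{weak-}A_\infty$. For each $J\in\WW$ there is a cube $Q^J$ with $\ell(Q^J)=c\,\ell(J)$, $\dist(J,Q^J)\lesssim\ell(J)$ and $X_J\notin100B_{Q^J}$, and there is a set $E_J\subset Q^J$ with $\sigma(E_J)\gtrsim\ell(J)^d$, such that the following holds. The function $g=\ell(J)^dG(X_J,\cdot)$ and the measure $\mu=\ell(J)^d\omega^{X_J}$ satisfy
\begin{equation}\label{good}
\mu(Q)\approx\mu(20\Delta_Q)\approx\ell(Q)^d,\qquad \sup_{B_Q}g\approx\sup_{10B_Q}g\approx\ell(Q)
\end{equation}
for every cube $Q\subset Q^J$ that meets $E_J$.
\end{lemma}

\begin{proof}
Take $\ell(J)=1$, and fix $K$ with $\mu(B(X_J,K))\ge3/4$. Consider the cubes of a fixed small size $c$ that meet $B(X_J,K)$. Remove from their union the set $\{\MM\mu>\Lambda\}$ and all subcubes $Q$ with $\mu(Q)\le\sigma(Q)/\Lambda$. By the weak type inequality and \eqref{small}, the removed set has $\mu$-measure at most $1/2$ if $\Lambda$ is large. By \eqref{small} again, the remainder has $\sigma$-measure $\gtrsim1$. Choose for $Q^J$ the cube that holds the largest part $E_J$ of it. The estimates on $g$ follow from those on $\mu$ and \eqref{CFMS}.
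\end{proof}

\section{Bound of the square function on a tree}\label{s:tree}

In this section we assume \eqref{RH} with an exponent $p_0$, and we fix $s>p_0$. We fix $J\in\WW$, with $g$ and $\mu$ as in Lemma \ref{lm:big}, and a non-empty set $E\subset E_J$. We write
\[ Q_0=Q^J,\qquad T=\{Q\in\DD:Q\subset Q_0,\ Q\cap E\ne\emptyset\}. \]

\begin{theorem}\label{thm:tree}
Let $p\ge2$, and let $f$ be a bounded Borel function with $\MM_sf\le1$ on $E$. Then
\[ \sum_{I\in\WW(T)}e_I(u_f)^p\,\ell(I)^d\lesssim\ell(J)^d \]
in each of the following cases:
\begin{enumerate}[(a)]
\item $\Omega$ satisfies the Harnack chain condition;
\item $d=n-1$ and $\Gamma$ is uniformly rectifiable;
\item $d=n-1$ and $p>s$.
\end{enumerate}
\end{theorem}

By \eqref{tails}, $|u_f|\lesssim1$ on $4I$, and so $e_I(u_f)\lesssim1$, for all $I\in\WW(T)$. Thus we may take $p=2$ in (a) and (b).

\subsection{Hidden boxes}

We begin with a familiar integration by parts; compare \cite{MZ,CHM}.

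\begin{lemma}\label{lm:energy}
Let $S$ be a tree with top $R$. Suppose $Lu=0$ in $\Omega$ and $|u|\le1$ on $4I$ for all $I\in\WW(S)$. Then for $Z\in\Omega\setminus8B_R$,
\[ \sum_{I\in\WW(S)}e_I(u)^2\,\ell(I)^{d-1}G(Z,X_I)\lesssim1. \]
\end{lemma}

\begin{proof}
We may assume that $S$ is finite. Let $\psi=\max_{I\in\WW(S)}\phi_I$, where $1_I\le\phi_I\le1_{2I}$ and $|\nabla\phi_I|\lesssim1/\ell(I)$. Then $\nabla\psi$ is supported in the boxes $2I$ with $Q_I\in S\cap\partial_MS$, for some $M=M(n)$. Write $G=G(Z,\cdot)$. Testing the equation for $u$ with $uG\psi$, and the equation for $G$ with $u^2\psi$, gives
\[ \iint G\psi\,A\nabla u\cdot\nabla u=\frac12\iint u^2A\nabla\psi\cdot\nabla G-\iint uG\,A\nabla u\cdot\nabla\psi. \]
By the Caccioppoli and Harnack inequalities and \eqref{CFMS}, the right side is at most $C\sum_{Q\in S\cap\partial_MS}\omega^Z(2\Delta_Q)$. This is bounded, by \eqref{RH} and Lemma \ref{lm:bdry}.
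\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}(a)]
Let $I\in\WW(T)$. By \eqref{good} and Lemma \ref{lm:basic}(i), there is $Y\in B_{Q_I}$ with $g(Y)\gtrsim\ell(I)$ and $\delta(Y)\gtrsim\ell(I)$. Except for boundedly many $I$, a Harnack chain of bounded length from $Y$ to $X_I$ stays away from $X_J$, so $g(X_I)\gtrsim\ell(I)$. Apply Lemma \ref{lm:energy} with $Z=X_J$.
\end{proof}

Let $\lambda\in(0,1)$ be a parameter. We say that a box $I$ is \emph{hidden in} $R\in\DD$ if $\ell(I)<\ell(R)$, $Q_I\subset R$, and
\[ G(Z,X_I)\le\lambda\,\ell(I)\,\ell(R)^{-d}\qquad\text{for all }Z\in\Omega\setminus10B_R. \]
In that case Lemma \ref{lm:basic}(ii) and the maximum principle give
\begin{equation}\label{hidden}
G(X,X_I)\lesssim\lambda\,\ell(I)\,\ell(R)^{-d}\,\omega^X(20\Delta_R),\qquad X\in\Omega\setminus10B_R.
\end{equation}

Suppose instead that $\ell(I)<\ell(R)$ and $Q_I\subset R$, but $I$ is not hidden in $R$. By the maximum principle the defining inequality fails at a point of $\partial(10B_R)$. Moser's estimate then gives
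\[ \lambda\,\ell(I)\lesssim\ell(R)^{-1}\iint_{11B_R\setminus9B_R}G(Z,X_I)\,dm(Z). \]
Integrating Lemma \ref{lm:energy} in $Z$, we obtain, under the hypotheses of that lemma,
\begin{equation}\label{visible}
\sum_{I\in\WW(S)\text{ not hidden in }R}e_I(u)^2\ell(I)^d\lesssim\lambda^{-1}\ell(R)^d.
\end{equation}

\begin{lemma}\label{lm:SN}
Let $S$ be a tree with top $R$ such that no box of $\WW(S)$ is hidden in a cube of $S$. Suppose $Lu=0$, and let $\NN$ be a measurable function with $\sup_{4I}|u|\le\inf_{Q_I}\NN$ for all $I\in\WW(S)$. Then for $p\ge2$,
\[ \sum_{I\in\WW(S)}e_I(u)^p\ell(I)^d\lesssim\lambda^{-1}\int_R\NN^p\,d\sigma. \]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, the cubes $Q\in S$ with $2^j<\inf_Q\NN\le2^{j+1}$ form trees whose tops are disjoint subsets of $R\cap\{\NN>2^j\}$. By \eqref{visible} and the bound $e_I(u)\lesssim2^j$, they contribute at most $C\lambda^{-1}2^{jp}\sigma(R\cap\{\NN>2^j\})$. Sum over $j$.
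\end{proof}

\subsection{Uniformly rectifiable boundaries}

In the rest of Section \ref{s:tree}, $d=n-1$. We recall the bilateral corona decomposition \cite[Section 2]{HMM}. Let $\Gamma$ be uniformly rectifiable and let $\eta>0$. Then $\DD$ is the disjoint union of a Carleson family and of trees $S$ whose tops form a Carleson family. For each $S$ there is a Lipschitz graph $\Gamma_S$, with constant at most $\eta$, such that for $Q\in S$ every point of $1000B_Q$ lying on one of $\Gamma$, $\Gamma_S$ is within $\eta\ell(Q)$ of the other.

\begin{proof}[Proof of Theorem \ref{thm:tree}(b)]
It suffices to treat a finite tree $S\subset T$ that lies in one tree of the corona decomposition, and to bound its contribution by the measure of its top. Let $h$ be the signed distance to the graph, positive in the vertical direction $e_n$. Then
\begin{equation}\label{flat}
\big|\delta-|h|\big|\le\eta\ell(Q)\quad\text{on }100B_Q,\qquad Q\in S.
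\end{equation}
By symmetry we only consider the family $\mathcal C$ of boxes in $\WW(S)$ on which $h>0$. For $R\in S$, let $\PP$ consist of the maximal cubes among the $Q_I$ with $I\in\mathcal C$ hidden in $R$. We claim that, for small $\eta$ and $\lambda$,
\begin{equation}\label{URclaim}
\sigma\Big(R\setminus\bigcup_{P\in\PP}P\Big)\gtrsim\sigma(R).
\end{equation}
Granting this, apply \eqref{visible} with $R$ the top of $S$, then with each $P\in\PP$ in place of $R$, and so on. The resulting series is geometric.

To prove \eqref{URclaim}, assume $\PP\ne\emptyset$ and $\ell(R)=1$. Put $\rho(Y)=\min_{P\in\PP}(\ell(P)+\dist(Y,P))$. Applying \eqref{flat} to ancestors of the cubes $P$ gives $|\delta-|h||\le2\eta\rho$ on $50B_R$. So $\delta\approx h$ in the set $U=50B_R\cap\{h>4\eta\rho\}$, which contains the hidden boxes that define $\PP$. Two points $Y,Y'\in U\cap2B_R$ can be joined in $U$ by moving up a distance $2|Y-Y'|$, then across, then down. Hence they lie in $\Omega$, and they are joined by a Harnack chain whose length is controlled by $|Y-Y'|/\min(\delta(Y),\delta(Y'))$.

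Let $\tau$ be small and let $\eta\ll\tau$. Put $X=x_R+\tau e_n$ and $Z=x_R+20\kappa e_n$. By Harnack's inequality, $G(Z,Y)\ge c(t)>0$ for $Y\in U\cap2B_R$ with $\delta(Y)\ge t$. So the cubes of $\PP$ are as small as we wish if $\lambda$ is small. In particular, the Harnack chains used below avoid the poles.

Let $B'=B(x_R,a_0/2)$, and let $\FF$ be the family of boxes that meet $\overline{B'}\cap\{h=\tau\rho/10\}$. For $I\in\FF$ we have $Q_I\subset R$ and $\ell(I)\approx\tau\rho$ on $2B_{Q_I}$. Thus the balls $2B_{Q_I}$ have bounded overlap. The point $X$ lies in $B'\cap\{h>\tau\rho/10\}$, and the maximum principle in this set gives
\[ 1\le C\sum_{I\in\FF}\ell(I)^{d-1}G(X,X_I)+C\tau^\alpha. \]
Here the last term bounds the elliptic measure of $\partial B'$ in $B'\cap\Omega$. Fix $\tau$ so that it is at most $1/2$.

Let $M$ be large. If $Q_I$ is $M$-close to a cube of $\PP$, then Harnack's inequality in both variables gives $G(X,X_I)\le C_M\lambda\ell(I)$. These boxes contribute at most $C_M\lambda$.

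For any other $I\in\FF$, either $Q_I$ misses every $P\in\PP$, or $Q_I\subset P$ with $\ell(P)>M\ell(I)$. In the second case $\rho\le C\ell(P)/M<\ell(P)$ on $Q_I$, so $Q_I$ lies within $C\ell(P)/M$ of $\Gamma\setminus P$. By \eqref{CFMS}, \eqref{small} and \eqref{thin}, these boxes contribute at most $C(\sigma(R\setminus\bigcup P)+M^{-\gamma})^{1/p_0}$. Taking $M$ large and then $\lambda$ small proves \eqref{URclaim}.
\end{proof}

\subsection{The boundary has at most two sides}

The next lemma is a quantitative form of Federer's density theorem. It is a geometric counterpart of Tsirelson's theorem on triple points \cite{Ts}.

\begin{lemma}\label{lm:three}
For each $c_0>0$ there is $\tau=\tau(n,C_0,c_0)>0$ with the following property. Let $B$ be a ball of radius $r$ centered on $\Gamma$, and let $F\subset\Gamma\cap\frac12B$ satisfy $\sigma(F)\ge c_0r^d$. Let $0<\tau'\le\tau$, and let $U_1,U_2,U_3$ be unions of components of $B\cap\{\delta>\tau'r\}$ such that
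\[ |U_i\cap B(x,t)|\ge c_0t^n\qquad\text{for }x\in F,\ \tau r\le t\le r,\ i=1,2,3. \]
Then two of the sets $U_i$ have a component in common.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\Gamma^j,F^j,U_i^j$ with $B=B(0,1)$ and $\tau_j\to0$. Along a subsequence, $\Gamma^j\cap\overline B$ converges in Hausdorff distance to a set $K$. It can be covered by $Ct^{1-n}$ balls of radius $t$ for every $t<1$, so $\mathcal H^{n-1}(K)<\infty$. We may also assume that $\mathcal H^{n-1}|_{F^j}$ converges weakly to a measure $\nu\ne0$. Since $\nu(B(x,t))\lesssim t^{n-1}$, its support $F$ has $\mathcal H^{n-1}(F)>0$.

On any ball compactly contained in $B\setminus K$, the indicator of $U_i^j$ is constant for large $j$. By a diagonal argument these indicators converge on $B\setminus K$ to the indicators of three disjoint sets $U_i$, each a union of components of $B\setminus K$. Each $U_i$ has positive lower density at every point of $F$.

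Since $\partial U_i\subset K\cup\partial B$, the set $U_i$ has finite perimeter. So it has density $0$, $\frac12$ or $1$ at $\mathcal H^{n-1}$-almost every point \cite[Theorem 3.61 and Proposition 3.62]{AFP}. At some point of $F$, three disjoint sets therefore have density at least $\frac12$. This is impossible.
\end{proof}

From now on $\kappa_1=1000\kappa$.

\begin{lemma}\label{lm:pack}
For each $\eta>0$ there are $\lambda_0>0$ and $C_\eta$ with the following property. Let $S$ be a tree with top $R$. Let $H$ and $v\ge|H|$ be $L^*$-solutions in $10B_R\cap\Omega$ that vanish continuously on $10\Delta_R$ and satisfy
\[ \sup_{10B_Q}v\le\ell(Q),\qquad\sup_{B_Q}H^+\ge\eta\ell(Q),\qquad\sup_{B_Q}H^-\ge\eta\ell(Q)\qquad\text{for all }Q\in S. \]
Call $Q\in S$ marked if some box $I$ satisfies $\ell(I)=\ell(Q)$, $\dist(Q_I,Q)\le\kappa_1\ell(Q)$ and $v(X_I)\le\lambda_0\ell(I)$. Then the marked cubes have mass at most $C_\eta\ell(R)^d$.
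\end{lemma}

\begin{proof}
Let $\nu$ be the Riesz measure of $H^+$. By Lemma \ref{lm:Riesz}, $\nu(B_R)\lesssim\ell(R)^d$. Let $M$ be a large power of $2$ and put
\[ W_Q=\{Y\in\Omega:|Y-x_Q|\le M\ell(Q),\ \delta(Y)\ge\ell(Q)/M\}. \]
For $Q\in S\setminus\partial_MS$ these sets lie in $B_R$ and have overlap at most $C_M$. So, by Lemma \ref{lm:bdry}, all cubes $Q\in S$ outside a family of mass $C_{M,\ep}\ell(R)^d$ satisfy
\[ Q\notin\partial_MS,\qquad\nu(W_Q)\le\ep\ell(Q)^d. \]
We show that such a cube is not marked, for suitable $M,\ep,\lambda_0$ depending on $\eta$.

Suppose that $Q$ is marked by $I$, and take $\ell(Q)=1$. Let $Q^I$ and $E_I$ be given by Lemma \ref{lm:big}. Consider the cubes $P\subset Q^I$ that meet $E_I$ and have $\ell(P)\ge\tau$. If $M$ is large in terms of $\tau$, they all belong to $S$. Each of the three functions
\[ H,\qquad-H,\qquad G(X_I,\cdot) \]
is then bounded in absolute value by $C\ell(P)$ on $10B_P$, and exceeds $c\ell(P)$ somewhere in $B_P$. Here and below $c$ depends on $\eta$ but not on $\tau$. By boundary and interior H\"older continuity, each of them exceeds $c\ell(P)$ on a ball of radius $c\ell(P)$ contained in $2B_P\cap\Omega\cap\{\delta>c\ell(P)\}$. We say that these balls have types $1$, $2$ and $3$ respectively.

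Let $U_i$ be the union of the components of $3B_{Q^I}\cap\{\delta>c\tau\}$ that contain a ball of type $i$. If $\tau=\tau(\eta)$ is small, Lemma \ref{lm:three} applies with $F=E_I$. So two balls of different types lie in one component. They are joined by a chain of at most $C_\tau$ balls of one radius $c_\tau$, whose triples lie in $\Omega$ and whose consecutive centers are at most $c_\tau/2$ apart. We take $M$ so large that this chain and the one below lie, with their triples, in $W_Q$.

Suppose the types are $1$ and $2$. The function $H^+$ vanishes on the ball of type $2$. Applying Lemma \ref{lm:Riesz} along the chain gives $c\tau\le C_\tau\ep$, which is false for small $\ep$.

Suppose one of the types is $3$. By the maximum principle, the component of $\{G(X_I,\cdot)>c\tau\}$ that contains this ball also contains $X_I$. By Lemma \ref{lm:basic}(i) and (iii), this component lies in $B(X_I,C_\tau)\cap\{\delta>c_\tau\}$. So the other ball, on which $v\ge|H|\ge c\tau$, is joined to $X_I$ by a Harnack chain of length at most $C_\tau$. Hence $c\tau\le C_\tau\lambda_0$, which is false for small $\lambda_0$.
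\end{proof}

\subsection{Generations and a comparison principle}

We define $1$-Lipschitz functions $\rho_k\ge0$ on $\RR^n$, starting from $\rho_0\equiv\kappa_1\ell(Q_0)$. Given $\rho_k$, let $\DD^k$ be the family of maximal cubes $R\in\DD$ with $\inf_R\rho_k\ge\kappa_1\ell(R)$, and let $\cS_k=\DD^k\cap T$. Let $\PP_k$ be the family of cubes $Q_I\in T$ such that $I$ is hidden in a cube that is contained in a member of $\cS_k$. Put
\[ \rho_{k+1}(Y)=\sup_{P\in\PP_k}\big(\kappa_1\ell(P)-\dist(Y,P)\big)^+, \]
with $\rho_{k+1}=0$ if $\PP_k$ is empty. Note that $\cS_0=\{Q_0\}$. Since $\rho_k\ge2\kappa_1\ell(P)$ on each $P\in\PP_k$, we have
\begin{equation}\label{rho}
\rho_{k+1}\le\tfrac12\rho_k,\qquad\text{and}\qquad\tfrac12\kappa_1\ell(R)\le\rho_k\le3\kappa_1\ell(R)\ \text{ on }100B_R\ \text{ for }R\in\DD^k.
\end{equation}
Thus $\DD^k$ partitions $\Gamma\cap\{\rho_k>0\}$, and each cube of $\DD^{k+1}$ lies in a cube of $\DD^k$. The balls $100B_R$, $R\in\DD^k$, have bounded overlap, and two of them that meet have comparable radii.

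Let $R\in\cS_j$ and $0\le i<j$. The supremum defining $\rho_{i+1}(x_R)>0$ is attained at some $Q_{I_i}$, where $I_i$ is hidden in a cube $Q_i\in T$. Then $\rho_{i+1}(x_R)\le\kappa_1\ell(I_i)\le\rho_i(x_R)$, and therefore
\begin{equation}\label{chain}
\begin{gathered}
\ell(R)\le\ell(I_i),\qquad\dist(x_R,Q_{I_i})\le\kappa_1\ell(I_i),\qquad\kappa_1\ell(Q_i)\le2\rho_i(x_R),\\
\ell(I_{i+2})<\ell(I_i)\quad\text{if }i+2<j.
\end{gathered}
\end{equation}

\begin{prop}[comparison principle]\label{prop:comp}
For each $\ep\in(0,1)$ there are $\lambda>0$ and an integer $b\ge1$ with the following property. If $X\in\Omega$, $\delta(X)\ge\rho_k(X)$ and $j=k+b$, then there are numbers $t_R\ge0$ such that
\[ \sum_{R\in\cS_j}\ell(R)^{d-1}\sup_{B_R}|G(X,\cdot)-t_Rg|\le\ep,\qquad\sum_{R\in\cS_j}t_R\,\ell(R)^d\lesssim1. \]
The numbers $\lambda$ and $b$ do not depend on $J$ or $E$.
\end{prop}

\begin{proof}
Take $\delta(X)=1$ and write $G=G(X,\cdot)$. By \eqref{rho}, $X\notin100B_R$ for $R\in\cS_j$. By \eqref{CFMS} and bounded overlap, every $\FF\subset\cS_j$ satisfies
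\begin{equation}\label{discard}
\sum_{R\in\FF}\ell(R)^{d-1}\sup_{B_R}G\lesssim\omega^X\Big(\bigcup_{R\in\FF}2\Delta_R\Big).
\end{equation}
In view of \eqref{good}, the second assertion follows from the first. By \eqref{discard} and \eqref{small}, there is $\ep'>0$ such that taking $t_R=0$ on a family of mass at most $2\ep'$ costs at most $\ep/3$. We choose the constants in the order $K$, $\Lambda$, $\eta$, $\eta_1$, $\lambda$, $b$.

\textbf{Step 1: localization.}
Take $t_R=0$ if $2B_R$ misses $B(X,K)$. By \eqref{discard} and Lemma \ref{lm:basic}(ii), this costs at most $\ep/3$ if $K$ is large. Let $c_1$ be a power of $2$ with $100\kappa c_1<1$. On $B(X,K+1)$ we have $\rho_{k+i}\le2^{-i}(K+2)$. So for large $b$ the remaining cubes have size at most $c_1$ and lie in $B(X,K+1)$.

Discard also the cubes contained in $\{\MM\omega^X>\Lambda\}$. Their mass is at most $\ep'$ if $\Lambda\ge1$ is large. Let $\mathcal R$ be the family that is left. Let $\mathcal T\subset T$ consist of the cubes of size at most $\min(c_1,\ell(Q_0))$ that contain a member of $\mathcal R$. This is a union of trees whose tops have total mass $\lesssim K^d$. By \eqref{CFMS}, $\sup_{10B_Q}G\lesssim\Lambda\ell(Q)$ for $Q\in\mathcal T$.

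\textbf{Step 2: cubes that are not split.}
Let $H_t=G-tg$ for $t\in\{0,\eta,2\eta,\dots,t_*\}$. Here $t_*\approx\Lambda$ is so large that $\sup_{B_R}H_{t_*}^->\ell(R)$ for $R\in\mathcal R$; this is possible by \eqref{good}. Say that $t$ \emph{splits} $R$ if both $\sup_{B_R}H_t^+$ and $\sup_{B_R}H_t^-$ exceed $\eta\ell(R)$.

If no $t$ splits $R$, let $t_R$ be the largest $t$ with $\sup_{B_R}H_t^-\le\eta\ell(R)$. Then $\sup_{B_R}H^+_{t_R+\eta}\le\eta\ell(R)$, and so $\sup_{B_R}|H_{t_R}|\lesssim\eta\ell(R)$. These cubes cost $C\eta K^d$, which is at most $\ep/3$ if $\eta$ is small.

The number of values of $t$ is now fixed. It remains to show that the cubes split by one value $t$ have arbitrarily small mass. Write $H=H_t$.

\textbf{Step 3: split cubes.}
Let $\eta_1<\eta/8$. Consider the maximal cubes $Q\in\mathcal T$ for which $\sup_{B_Q}H^\pm<\eta_1\ell(Q)$ with one of the two signs, and let $\nu$ be the Riesz measure of that function $H^\pm$. A split cube $R\subset Q$ has $\ell(R)<\ell(Q)/8$, so $2B_R\subset\frac12B_Q$. Lemma \ref{lm:Riesz} gives
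\[ \eta\sum_{R\subset Q\text{ split}}\ell(R)^d\lesssim\sum_{R\subset Q\text{ split}}\nu(2B_R)\lesssim\nu(\tfrac12B_Q)\lesssim\eta_1\ell(Q)^d. \]
These split cubes thus have mass $\lesssim K^d\eta_1/\eta$, which is small if $\eta_1$ is small.

Let $\mathcal T'$ be what remains of $\mathcal T$ after we remove the cubes $Q$ and their descendants. Put $v=G+t_*g$. After dividing $H$ and $v$ by $C\Lambda$, we may apply Lemma \ref{lm:pack} to each tree of $\mathcal T'$, with $\eta_1/(C\Lambda)$ in place of $\eta$. The marked cubes have total mass at most a constant $C'$. Neither $C'$ nor $\lambda_0$ depends on $\lambda$ or $b$.

Let $R\in\mathcal R\cap\mathcal T'$, and let $I_i$, $Q_i$ be as in \eqref{chain}. There is $i_0=i_0(K)$ such that $\ell(Q_i)\le c_1$ for $k+i_0\le i<j$. A point with $\MM\omega^X\le\Lambda$ lies in $R$, hence within $C\ell(Q_i)$ of $Q_i$. So \eqref{hidden} and \eqref{good} give $v(X_{I_i})\lesssim\lambda\Lambda\ell(I_i)$. If $\lambda$ is small, the ancestor of $R$ of size $\ell(I_i)$ is therefore marked.

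By \eqref{chain}, $R$ has at least $(b-i_0)/2$ marked ancestors. Hence $\mathcal R\cap\mathcal T'$ has mass $\lesssim C'/(b-i_0)$, which is small if $b$ is large.
\end{proof}

To pass from Green functions to elliptic measures we use the following estimate.

\begin{lemma}\label{lm:loc}
Let $R\in T$, $X\in\Omega\setminus4B_R$, $t\ge0$ and $H=G(X,\cdot)-tg$. Let $\varphi$ be a Lipschitz function supported in $\frac14B_R$ with $|\nabla\varphi|\lesssim1/\ell(R)$. Then for bounded Borel $F$,
\[ \Big|\int F\varphi\,d(\omega^X-t\mu)\Big|\lesssim\ell(R)^{d-1}\sup_{B_R}|H|\ \Big(\frac1{|B_R|}\iint_{B_R\cap\Omega}u_F^2\Big)^{1/2}. \]
\end{lemma}

\begin{proof}
Since $\omega^Y\ll\sigma$ for all $Y$, dominated convergence reduces the proof to $F$ Lipschitz with compact support. Then $u=u_F$ is continuous and has finite energy up to the boundary. So $u\varphi$ is admissible in \eqref{Riesz}, and $\varphi H$ is admissible in the equation for $u$. This gives
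\[ \int F\varphi\,d(\omega^X-t\mu)=\iint_\Omega\big(H\,A\nabla u\cdot\nabla\varphi-u\,A\nabla\varphi\cdot\nabla H\big). \]
Hardy's inequality $\|\phi/\delta\|_2\lesssim\|\nabla\phi\|_2$ holds for $\phi\in W_0^{1,2}(\Omega)$, because $\Gamma$ satisfies the capacity density condition \cite{An}. With Lemma \ref{lm:basic}(i), it bounds the $L^2(\frac14B_R\cap\Omega)$ norms of $\nabla H$ and $H/\delta$ by $C\ell(R)^{(d-1)/2}\sup_{B_R}|H|$. The interior Caccioppoli inequality gives $\|\delta\nabla u\|_{L^2(\frac14B_R\cap\Omega)}\lesssim\|u\|_{L^2(B_R\cap\Omega)}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Let $O_k$ be the union of the cubes of $\cS_k$. These sets decrease. Let $\EE_kF$ be the function that equals the $\mu$-average of $F$ on each cube of $\cS_k$, and equals $F$ outside $O_k$.

\begin{lemma}\label{lm:decay}
One can fix $\lambda$ and $\beta>0$ so that the following holds. If $|F|\le1$ and $\EE_lF=0$, then
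\[ |u_F(X)|\lesssim2^{-\beta(l-k)}\qquad\text{whenever }\delta(X)\ge\rho_k(X). \]
\end{lemma}

\begin{proof}
Let $a_k\le1$ be the supremum of $|u_F|$ over $\Omega\cap\{\delta\ge\rho_k\}$. Let $\ep,\lambda,b$ be as in Proposition \ref{prop:comp}, and suppose $j=k+b\le l$. By \eqref{rho} there are functions $\varphi_R\ge0$, $R\in\cS_j$, as in Lemma \ref{lm:loc}, whose sum is $1$ on $O_j\supset O_l$.

The cubes of $\cS_l$ that meet $\frac14B_R$ have size at most $3\cdot2^{j-l}\ell(R)$, and $F$ has $\mu$-mean zero on each of them. Hence $|\int F\varphi_R\,d\mu|\lesssim2^{j-l}\ell(R)^d$.

Where $\delta\ge2^{-i}\rho_j$ we have $|u_F|\le a_{j+i}$. The set $B_R\cap\{\delta<2^{1-i}\rho_j\}$ has measure $\lesssim2^{-i}|B_R|$. Hence
\[ \Big(\frac1{|B_R|}\iint_{B_R\cap\Omega}u_F^2\Big)^{1/2}\lesssim\sup_{i\ge0}2^{-i/4}a_{j+i}. \]

Write $u_F(X)=\sum_R\int F\varphi_R\,d\omega^X$. Lemma \ref{lm:loc} and Proposition \ref{prop:comp} give
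\[ a_k\le C\ep\sup_{i\ge0}2^{-i/4}a_{k+b+i}+C2^{k+b-l}, \]
with $C\ge1$ independent of $\ep$. This inequality is trivial if $k+b>l$. Fix $\ep=1/(4C)$, which fixes $\lambda$ and $b$, and let $\beta=\min(1/4,1/b)$. The finite number $\Xi=\sup_{k\ge0}2^{\beta(l-k)}a_k$ then satisfies $\Xi\le\Xi/2+C2^b$.
\end{proof}

\subsection{Summing over the generations}

\begin{proof}[Proof of Theorem \ref{thm:tree}(c)]
Fix $\lambda$ as in Lemma \ref{lm:decay}. The constant $\beta>0$ may decrease from line to line. For $R\in\cS_k$, let $S(R)$ consist of the cubes of $T$ that lie in $R$ but in no cube of $\DD^{k+1}$. These trees partition $T$. Each cube of $\PP_k$ lies in a cube of $\DD^{k+1}$, so Lemma \ref{lm:SN} applies to $S(R)$.

\textbf{Step 1: martingale differences.}
Put $h_{-1}=\EE_0f$ and $h_l=\EE_{l+1}f-\EE_lf$ for $l\ge0$. By \eqref{good} and Lebesgue differentiation, $f=\sum_{l\ge-1}h_l$ boundedly and $\sigma$-almost everywhere. By \eqref{RH} and \eqref{good},
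\begin{equation}\label{muavg}
\fint_Q|\phi|\,d\mu\lesssim\Big(\fint_{\Delta_Q}|\phi|^{p_0}d\sigma\Big)^{1/p_0},\qquad Q\in T.
\end{equation}
In particular $|\EE_lf|\le C_2$ on $O_l$, for a constant $C_2$. Put
\[ D_{-1}=1_{Q_0},\qquad Z_l=O_l\setminus O_{l+1},\qquad D_l=|h_l|1_{O_{l+1}}+1_{Z_l}\quad(l\ge0). \]
The function $D_l$ is constant on each cube of $\DD^{l+1}$.

Let $\Phi$ be the convex $C^1$ function that equals $t^2$ on $[-C_2,C_2]$ and is affine on either side. Since $\EE_lh_l=0$,
\[ \int_{Q_0}\big(\Phi(\EE_{l+1}f)-\Phi(\EE_lf)\big)d\mu\ge\int_{O_{l+1}}h_l^2\,d\mu. \]
The sum over $l\ge0$ of the left side is at most $\int_{Q_0}\Phi(f)\,d\mu\lesssim\ell(J)^d$. Now $p\ge2$, $|h_l|\le2C_2$ on $O_{l+1}$, and $\mu\approx\sigma$ on the cubes of $T$. Hence
\begin{equation}\label{sumD}
\sum_{l\ge-1}\|D_l\|^p_{L^p(\sigma)}\lesssim\ell(J)^d.
\end{equation}

We also claim that
\begin{equation}\label{hD}
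\Big(\fint_{\Delta(x,r)}|h_l|^sd\sigma\Big)^{1/s}\lesssim\MM_sD_l(x)\qquad\text{if }x\in Q\in T,\ r\ge\ell(Q).
\end{equation}
We have $\int_{\Delta(x,r)}|f|^s\lesssim r^d$, which settles $l=-1$. For $l\ge0$ it suffices to show that $\int_{\Delta(x,r)\cap Z_l}|f|^s\lesssim\sigma(\Delta(x,2r)\cap Z_l)$. Let $P$ range over the maximal subcubes of $Q_0$ that are not in $T$. Then $\int_P|f|^s\lesssim\sigma(P)$, and $|f|\lesssim1$ almost everywhere on $Q_0\setminus\bigcup P$. Each $P$ lies in $Z_l$ or misses it. This gives the bound unless $\Delta(x,r)$ meets some $P\subset Z_l$ with $\ell(P)>r$. In that case $\sigma(\Delta(x,2r)\cap Z_l)\gtrsim r^d$, and the bound holds again.

\textbf{Step 2: later generations.}
Fix $R\in\cS_k$, $I\in\WW(S(R))$, $X\in4I$ and $x\in Q_I$. Let $l\ge k$, and consider the signed measure
\[ \nu=\sum_{P\in\cS_l}\Big(\omega^X-\frac{\omega^X(P)}{\mu(P)}\,\mu\Big)\Big|_P. \]
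It satisfies $\int F\,d\nu=u_{F-\EE_lF}(X)$. Since $Q_I$ lies in no cube of $\DD^{k+1}$, we have $\rho_{k+1}(X)\lesssim\delta(X)$, and so $\rho_{k+C}(X)\le\delta(X)$. Lemma \ref{lm:decay} shows that $\nu$ has total variation $\|\nu\|\lesssim2^{-\beta(l-k)}$.

Let $t=s/p_0>1$. By \eqref{muavg} and \eqref{hD}, $\EE_l|h_l|^t\lesssim(\MM_sD_l)^t$ on $O_l$. So H\"older's inequality, \eqref{tails} and \eqref{hD} give
\begin{equation}\label{later}
|u_{h_l}(X)|\le\|\nu\|^{1/t'}\Big(\int_{O_l}\big(|h_l|^t+\EE_l|h_l|^t\big)d\omega^X\Big)^{1/t}\lesssim2^{-\beta(l-k)}\MM_s(\MM_sD_l)(x).
\end{equation}

\textbf{Step 3: earlier generations.}
Let $-1\le l<k$, and let $P\in\cS_{l+1}$ contain $x$. Then $h_l$ is constant on $P$, and $\ell(I)\lesssim2^{l-k}\ell(P)$ by \eqref{rho}. Apply \eqref{tails} to $h_l-h_l(x)$ and use \eqref{hD}. This gives
\begin{equation}\label{earlier}
|u_{h_l}(X)-h_l(x)|\lesssim\min\Big(1,\frac{2^{l-k}\ell(P)}{\dist(x,\Gamma\setminus P)}\Big)^\alpha\MM_sD_l(x).
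\end{equation}
The ball $\Delta_P$ is covered by cubes of $\DD^{l+1}$ of size comparable to $\ell(P)$, and $D_l$ is constant on each of them. So $\sup_P\MM_sD_l\lesssim\inf_P\MM_sD_l$. By \eqref{thin}, and since $p>s$, the right side of \eqref{earlier} has $L^p(O_k,\sigma)$ norm $\lesssim2^{-\beta(k-l)}\|D_l\|_p$.

\textbf{Step 4: conclusion.}
Let $\NN_k(x)$ be a large constant times the sum over $l$ of the right sides of \eqref{later} and \eqref{earlier}. Then
\[ \|\NN_k\|_{L^p(O_k)}\lesssim\sum_l2^{-\beta|k-l|}\|D_l\|_p. \]
The function $\sum_{l<k}h_l=\EE_kf$ equals a constant $c_R$ on $R$. We have shown that $\sup_{4I}|u_f-c_R|\le\inf_{Q_I}\NN_k$ for $I\in\WW(S(R))$. Lemma \ref{lm:SN}, Young's inequality and \eqref{sumD} give
\[ \sum_{I\in\WW(T)}e_I(u_f)^p\ell(I)^d\lesssim\sum_k\int_{O_k}\NN_k^p\,d\sigma\lesssim\sum_l\|D_l\|_p^p\lesssim\ell(J)^d.\qedhere \]
\end{proof}

\section{Weak-$A_\infty$ is equivalent to BMO-solvability with an exponent}\label{s:equiv}

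\subsection{From weak-$A_\infty$ to BMO-solvability}

For part (ii) of Theorem \ref{thm:main}, Lemma \ref{lm:Dp} provides $p_0<s<p$ such that \eqref{RH} holds with $p_0$. We use Theorem \ref{thm:tree}(c) if $d=n-1$, and Theorem \ref{thm:tree}(a) if $d<n-1$. For part (iii) we take $p=2$, any exponent $p_0$ for which \eqref{RH} holds, and any $s>p_0$, and we use Theorem \ref{thm:tree}(a) or (b). The direct implication in (i) follows from (ii) and Lemma \ref{lm:Dp}.

In all these cases we claim that, for bounded Borel $f$ and $\Delta=B\cap\Gamma$,
\begin{equation}\label{local}
\sum_{I\subset B}e_I(u_f)^p\ell(I)^d\lesssim\int_{C\Delta}(\MM_sf)^p\,d\sigma.
\end{equation}
Take a finite family of boxes in $B$, and let $J$ be a largest one. Put
\[ t_J=2\fint_{E_J}\MM_sf\,d\sigma,\qquad E'_J=\{x\in E_J:\MM_sf(x)\le t_J\}. \]
Then $\sigma(E'_J)\gtrsim\ell(J)^d$. Also $t_J\lesssim\inf_{E_J}\MM_sf$, because $\MM(\MM_sf)\lesssim\MM_sf$ \cite{CR}. Let $T$ be the tree associated with $E=E'_J$.

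Remove from the family every box $I$ with $Q^I\cap E'_J\ne\emptyset$; this includes $J$. For such a box $Q^I\in T$, so $Q_I\in T\cup\partial_MT$ for a fixed $M$. Moreover $e_I(u_f)\lesssim t_J$ by \eqref{tails}. By Theorem \ref{thm:tree} and Lemma \ref{lm:bdry}, the removed boxes contribute at most
\[ Ct_J^p\ell(J)^d\lesssim\int_{E'_J}(\MM_sf)^pd\sigma. \]
Repeat with the boxes that remain. The sets $E'_J$ obtained in this way are disjoint and lie in $C\Delta$. This proves \eqref{local}.

If $p>s$, letting $B$ grow gives \eqref{Lp}. To obtain \eqref{BMOp}, let $r$ be the radius of $B$ and write
\[ f=f_\Delta+f_1+f_2,\qquad f_\Delta=\fint_\Delta f\,d\sigma,\qquad f_1=(f-f_\Delta)1_{4\Delta}. \]
By \eqref{local} and the inequalities of H\"older and John--Nirenberg, $f_1$ contributes at most $Cr^d\|f\|^p_{BMO}$. By \eqref{tails}, $|u_{f_2}|\lesssim(\delta/r)^\alpha\|f\|_{BMO}$ on $2B\cap\Omega$. So $f_2$ contributes at most
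\[ C\|f\|_{BMO}^p\sum_{I\subset B}(\ell(I)/r)^{\alpha p}\ell(I)^d\lesssim r^d\|f\|^p_{BMO}. \]

\subsection{From BMO-solvability to weak-$A_\infty$}

We adapt the argument of \cite{DKP,HL}. We need only the consequence $e_I(u_f)\lesssim\|f\|_{BMO}$ of \eqref{BMOp}. By the Poincar\'e and Moser inequalities, it bounds the oscillation of $u_f$ on every Whitney box by $C\|f\|_{BMO}$.

We first show that for each $\ep>0$ there is $\eta>0$ such that
\begin{equation}\label{conv}
\sigma(F)\le\eta\,\delta(X)^d\quad\Longrightarrow\quad\omega^X(F)\le3\ep.
\end{equation}
We may assume that $F$ is compact and $\delta(X)=1$. Let $x\in\Gamma$ satisfy $|X-x|=1$. By \eqref{CFMS} and Lemma \ref{lm:basic}(i), $\omega^X(\Delta(x,t))\lesssim t^{d-1+\alpha}$. Fix $t$ so that this measure is at most $\ep$. Then fix a point $X'\ne x$ of the segment $[x,X]$, at a distance from $x$ depending only on $\ep$, with $\omega^{X'}(\Gamma\setminus\Delta(x,t/5))\le\ep$.

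Let $F'=F\setminus\Delta(x,t)$. Choose a bounded relatively open set $O\supset F'$ that misses $\Delta(x,t/2)$ and has $\sigma(O)\le2\eta$. For $a>0$, the function $(1+a\log\MM1_O)^+$ has bounded support, equals $1$ on $O$, and has BMO norm $\lesssim a$ \cite{CR}. It vanishes on $\Delta(x,t/4)$ if $\eta$ is small in terms of $a$ and $t$.

Mollifying at a small scale, as in \cite{HL,MZ}, we get $f\in C_c(\Gamma)$ with $1_{F'}\le f\le1$, $f=0$ on $\Delta(x,t/5)$ and $\|f\|_{BMO}\lesssim a$. Summing oscillations along $[X',X]$ gives
\[ \omega^X(F')\le u_f(X)\le u_f(X')+C_\ep a\le2\ep \]
for small $a$. This proves \eqref{conv}, and in particular $\omega^X\ll\sigma$.

Now let $F\subset\Delta=B\cap\Gamma$, with $\sigma(F)/\sigma(\Delta)$ small in terms of $\ep$. Then $\omega^Y(F)\le3\ep$ on $\Omega\cap\partial(\frac32B)$. Indeed, this follows from Lemma \ref{lm:basic}(ii) for $Y$ close to $\Gamma$, and from \eqref{conv} for the other points. The maximum principle gives
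\[ \omega^X(F)\le C\ep\,\omega^X(2\Delta),\qquad X\in\Omega\setminus2B. \]
In a doubling metric measure space, a weight with this property for every $\ep$ satisfies a weak reverse H\"older inequality, and the statement is local \cite{KKM}; see also \cite{BL}. The dilation factors can be adjusted by a covering argument. This gives \eqref{RH} for some exponent and completes the proof of Theorem \ref{thm:main}. \qed

\section{The exponent is sharp}\label{s:example}

We prove Theorem \ref{thm:example}, first in $\RR^2=\mathbb C$. The boundary is a necklace of circles, each of which is a necklace of much smaller circles, and so on. Seen from outside the circles, elliptic measure is bounded by a multiple of length. Seen from inside any circle, it has a power singularity.

The idea of building an operator around a prescribed positive solution is due to David and Mayboroda \cite{DM}. The use of quasiconformal maps to distort elliptic measure goes back to \cite{CFK}. Circular Cantor sets, and random data on Cantor sets, are used for other purposes in \cite{CJT} and \cite{Ga}.

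\subsection{The set and the operator}

Let $c>0$ be a small absolute constant, and let $j_0$ be large in terms of $c$ and $p$. For $j\ge j_0$ put
\[ N_j=j^4,\qquad r_{j_0}=1,\qquad r_{j+1}=\frac{r_j}{N_j},\qquad\ep_j=\frac1{j(\log j)^2},\qquad\ep_j^{p\theta_j}=\frac{(\log j)^{p-1}}j. \]
The last relation defines $\theta_j\in[\frac1{2p},\frac1p]$, and $\theta_j\to1/p$.

The centers of generation $j_0$ are the points of $10\mathbb Z$. A center $z$ of generation $j$ has the children $z+r_j\zeta$, where $\zeta^{N_j}=1$. Let $\Gamma$ be the intersection over $j$ of the union of the discs $\overline B(z,2r_j)$ of generation $j$, and put $\Gamma_z=\Gamma\cap\overline B(z,2r_j)$. The set $\Gamma_z$ lies within $2r_{j+1}$ of the circle $\partial B(z,r_j)$, and consecutive children are between $6r_{j+1}$ and $7r_{j+1}$ apart. So the measure that gives each $\Gamma_z$ the mass $r_j$ is $1$-Ahlfors regular, and is therefore comparable to $\sigma$. The set $\Omega=\mathbb C\setminus\Gamma$ is connected.

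The \emph{cell} of $z$ is $B(z,2r_j)$ minus the discs $B(z',2r_{j+1})$ of its children. In a cell we translate and dilate so that $z=0$ and $r_j=1$, and we write $N,\ep,\theta$ for $N_j,\ep_j,\theta_j$. Near a child $\zeta$ we use the coordinate $t=N(Y/\zeta-1)$. The discs $|t|\le3$ are disjoint, and $\delta(Y)\approx\big||Y|-1\big|+1/N$ in the cell.

For a locally quasiconformal map $\Phi$, put $A_\Phi=|\det D\Phi|\,(D\Phi^TD\Phi)^{-1}$. This matrix is symmetric, and its ellipticity is controlled by the distortion of $\Phi$. Harmonic functions composed with $\Phi$ are solutions for $A_\Phi$. We use three maps.

\begin{enumerate}[(1)]
\item Let $W(Y)=Y^{N-1}(1-\chi(|Y|)Y^{-N})$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,\frac43]$ and to $0$ on $[\frac53,\infty)$. On the annulus $\frac43\le|Y|\le\frac53$, the function $\log W-(N-1)\log Y$ is exponentially small in $C^1$. So $W$ has distortion at most $2$ there.

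\item Near a child, $\zeta W=\phi(t)$, where $\phi(0)=0$, $\phi'(0)=1$, and $\phi\to e^t-1$ locally uniformly as $N\to\infty$. Let $\Theta_1$ be a radial diffeomorphism of $\{|t|\le3\}$ that equals $ct$ for $|t|\le\frac52$ and equals $t$ near $|t|=3$. Let
\[ \Theta_2(t)=t+\chi\big(|t|/(2c)\big)\big(\phi^{-1}(t)-t\big). \]
This is a diffeomorphism, since $D\Theta_2=I+O(c)$. Let $\Theta$ be given by $\Theta_2\circ\Theta_1$ in each disc $|t|\le3$, and let it be the identity elsewhere. Then $\Theta$ is uniformly bi-Lipschitz. For $|t|\le\frac52$ it is conformal and $|W\circ\Theta|=c|t|$.

\item Let $D=D_z=\{|Y|<1-\ep\}$. Map $D$ conformally onto the upper half-plane, sending $0$ to $i$ and $1-\ep$ to $0$. Let $\Phi:D\to D$ be the quasiconformal map that corresponds to $\xi\mapsto\xi|\xi|^{\theta-1}$.
\end{enumerate}

In every cell, put $A=A_W$ on $\frac43\le|Y|\le\frac53$, $A=A_\Theta$ on the annuli $2\le|t|\le3$, and $A=A_\Phi$ on $D$. Put $A=I$ in the rest of $\Omega$. Then $A$ is symmetric and uniformly elliptic.

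The elliptic measure of $D$ with pole $0$ is the pullback of normalized arc length by $\Phi$. Its density is comparable to $\dist(\cdot,\{\pm(1-\ep)\})^{\theta-1}$. If $q\theta>1$, this weight satisfies the reverse H\"older inequality with exponent $q'$. The Dirichlet problem in $D$ is then $L^q$-solvable \cite[Theorem 1.7.3]{Ke}. So solutions that are continuous on $\overline D$ satisfy
\begin{equation}\label{disc}
|u(X)|\lesssim\dist(X,\partial D)^{-1/q}\|u\|_{L^q(\partial D)},\qquad X\in D,
\end{equation}
uniformly when $q\theta-1$ is bounded below.

\subsection{Two supersolutions}

In a cell let $V=N^{-1}\log|W\circ\Theta|$, which is a solution outside $\overline D$. For $|Y|\le1-\ep/2$ we have $NV=\log(1/|Y|)+O(e^{-N\ep/2})$, and the error is much smaller than $\ep$. In that disc we replace $V$ by $\min(V,3\ep/(4N))$. This leaves $V$ unchanged near $|Y|=1-\ep/2$ and makes it constant near $\overline D$. Thus $V$ becomes a supersolution in the whole cell.

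Near the outer circle of the cell $V=\frac{N-1}N\log|Y|$. Near the inner circles $V=\frac1N\log(c|t|)$. Let $a_{j_0}=1$ and $a_{j+1}=a_jN_{j+1}/(N_{j+1}-1)$, so that $1\le a_j\le2$. In the cells of generation $j$ define
\[ g=b_{j+1}+a_jr_j\Big(V+\frac1{N_j}\log\frac1{2c}\Big),\qquad b_j=\sum_{i\ge j}a_ir_i\Big(\frac{N_i-1}{N_i}\log2+\frac1{N_i}\log\frac1{2c}\Big). \]
Put $g=b_{j_0}$ outside the discs of generation $j_0$.

We have $g=b_j\in[r_j/2,2r_j]$ on $\partial B(z,2r_j)$. For $j>j_0$ the normal derivatives of $g$ match across these circles, by the choice of $a_j$. For $j=j_0$, $g$ is locally the minimum of two solutions. Hence $g$ is a positive supersolution in $\Omega$, and $g\lesssim r_j$ on $B(z,2r_j)$.

We divide $g$ by $r_j$ when working in a normalized cell. There $g\ge1/(2N)$ by the minimum principle. For $|Y|\ge1+3/N$ we have $|W|\ge\frac12|Y|^{N-1}$, and hence
\begin{equation}\label{glower}
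g\ge\frac1{2N}+\frac{N-1}N\log|Y|.
\end{equation}
So $g\gtrsim\delta$ in the part $|Y|\ge1-10/N$ of the cell.

For the inner side of the necklace we need a second supersolution. The function $\varphi=5/N-\frac12\log|\Theta|$ is a solution in the part of the cell where $\big||Y|-1\big|<\ep$. Define
\[ \Psi_z=\begin{cases}
\ep/10&\text{if }|Y|\le1-\ep/2,\\
\min(g,\ep/10)&\text{if }|Y|\ge1+\ep/2,\\
2g&\text{in the discs }|t|\le2,\\
\min(g+\varphi,2g)&\text{in the annuli }2\le|t|\le3,\\
\min(g+\varphi,\ep/10)&\text{elsewhere.}
\end{cases} \]
The formulas agree near each interface, for the following reasons.
\begin{itemize}
\item On $|t|=2$ we have $\varphi\ge3/N>g$.
\item On $|t|=3$, $|W|$ is bounded below by an absolute constant. So $g>7/N\ge\varphi$ if $c$ is small. Also $g+\varphi\lesssim1/N\ll\ep$ there.
\item On $|Y|=1-\ep/2$ we have $\varphi\ge\ep/4$.
\item On $|Y|=1+\ep/2$ both $g$ and $g+\varphi$ exceed $\ep/5$, by \eqref{glower}.
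\end{itemize}
Thus $\Psi_z$ is a positive supersolution in $\Omega$, and $\Psi_z\le2g$ near $\Gamma$. Moreover $\Psi_z\gtrsim\delta$ for $1-3\ep\le|Y|\le1-5/N$. We multiply $\Psi_z$ by $r_j$ when returning to the original scale.

\subsection{$L^q$ solvability for $q>p$}

Let $\Psi$ be $g$ or one of the functions $\Psi_z$. Let $B_i\subset\Omega$ be finitely many disjoint balls with centers $X_i$. Suppose that their radii and their distances to $\Gamma$ are comparable to $h$, and that $\Psi\gtrsim h$ on each $B_i$. We claim that
\begin{equation}\label{bounded}
h\sum_i\omega^{X_i}\le C\sigma.
\end{equation}
By symmetry and \eqref{CFMS}, $G(X_i,Y)\lesssim\omega^Y(\Gamma\cap B(X_i,Ch))$ when $|Y-X_i|\ge Ch$. These balls have bounded overlap, so $\sum_iG(X_i,\cdot)\lesssim1$ outside $\bigcup B_i$. By the maximum principle, $h\sum_iG(X_i,\cdot)\lesssim\Psi$ there. Now \eqref{Riesz} and Caccioppoli's inequality give
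\[ h\sum_i\omega^{X_i}(\Gamma_{z'})\lesssim\sup_{B(z',2r_k)}g\lesssim r_k \]
for all centers $z'$ of sufficiently high generation $k$. This proves \eqref{bounded}.

Choose such balls along $\partial D_z$, with $h=\ep_jr_j$ and $\Psi=\Psi_z$. The inequalities of Harnack and Jensen then give, for $q\ge1$,
\begin{equation}\label{trace}
\|u_f\|_{L^q(\partial D_z)}\lesssim\|f\|_{L^q(\sigma)}.
\end{equation}
The same bound holds on the lines $\operatorname{Im}Y=\pm5$, with $h=1$ and $\Psi=g$.

Fix $q>p$. We show that
\begin{equation}\label{pointwise}
|u_f(X)|\le C_q\,\delta(X)^{-1/q}\|f\|_{L^q(\sigma)},\qquad X\in\Omega.
\end{equation}
By Lemma \ref{lm:Dp} this gives $L^q$ solvability. There are three cases.

If $\delta(X)\le100$ and $X$ lies in no disc $B(z,(1-2\ep_j)r_j)$, apply \eqref{bounded} with a single ball.

If $\delta(X)>100$, use the Poisson formula in the half-plane $\pm\operatorname{Im}Y>5$.

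If $X\in B(z,(1-2\ep_j)r_j)$, then $\delta(X)\approx\dist(X,\partial D_z)$. For all but finitely many generations $q\theta_j\ge\frac12(1+q/p)$, and we combine \eqref{disc} with \eqref{trace}. For the other generations we use the maximum principle in $D_z$ and the first case on $\partial D_z$. This loses a factor $\ep_j^{-1/q}\le C_q$.

\subsection{Failure of the Carleson estimate}

For a center $z$ of generation $j$, let $F_z$ be the union of the sets $\Gamma_{z'}$ over the children $z'$ with $|z'-z-r_j|\le20\ep_jr_j$. Put $v_z(X)=\omega^X(F_z)$.

Work in the normalized cell. By Lemma \ref{lm:basic}(ii), $v_z\gtrsim1$ on $\partial D\cap B(1-\ep,\ep)$. Hence $v_z\gtrsim\ep^\theta$ on the circle $|Y|=\frac12$. On the other hand, \eqref{trace} with $q=1$ gives $\int_{\partial D}v_z\lesssim\ep\ll\ep^\theta$. Integrating along radii, we find
\[ \ep^\theta\lesssim\iint_D|\nabla v_z|\le\sum_{I\cap D\ne\emptyset}e_I(v_z)\,\ell(I). \]
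The boxes that meet $D$ have mass $\lesssim\log(1/\ep)$. By H\"older's inequality, at the original scale,
\begin{equation}\label{gain}
\sum_{I\cap D_z\ne\emptyset}e_I(v_z)^p\ell(I)\gtrsim r_j\,\ep_j^{p\theta_j}\big(\log(1/\ep_j)\big)^{1-p}\gtrsim\frac{r_j}j.
\end{equation}

Call a center $z\in B(0,2)$ \emph{free} if $\Gamma_z$ lies in no set $F_{\tilde z}$ with $\tilde z$ an ancestor of $z$. The set $F_z$ uses a proportion $O(\ep_j)$ of the children of $z$, and $\sum_{j\ge j_0}\ep_j$ is small. So there are at least $1/(2r_j)$ free centers of generation $j$. The sets $F_z$, with $z$ free, are disjoint, compact and relatively open in $\Gamma$.

Let $f=\sum\pm1_{F_z}$, where the sum runs over the free centers of generation at most $k$ and the signs are independent and random. Then $f\in C_c(\Gamma)$ and $|f|\le1$. Since $e_I$ is a Hilbert seminorm and $p\ge2$,
\[ \EE\,e_I(u_f)^p\ge\Big(\sum_ze_I(v_z)^2\Big)^{p/2}\ge\sum_ze_I(v_z)^p. \]
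By \eqref{gain}, some choice of signs satisfies
\[ \sum_{I\subset B(0,3)}e_I(u_f)^p\ell(I)\gtrsim\sum_{j=j_0}^k\frac1j. \]
The right side is unbounded in $k$. This proves Theorem \ref{thm:example} for $n=2$.

\subsection{Higher dimensions}

For $n\ge3$ take the set $\Gamma\times\RR^{n-2}$ and the matrix $A\oplus I$. Write $X=(X',X'')\in\RR^2\times\RR^{n-2}$, and mark the dimension by a subscript. By Lemma \ref{lm:basic}(iii) and the maximum principle,
\[ G_n(X,Y)\lesssim\delta(X)^{2-n}G_2(X',Y')\qquad\text{for }|X-Y|\ge\delta(X)/2. \]
By \eqref{CFMS} in both dimensions, $\omega_n^X$ has a density, and the Poisson kernels satisfy $k_n^X(y)\lesssim\delta(X)^{2-n}k_2^{X'}(y')$. So \eqref{pointwise} gives condition (b) of Lemma \ref{lm:Dp} for the exponent $q$, with $\vartheta=n-2+1/q$.

Finally, multiply the data $f(y')$ above by cutoffs in $y''$ that increase to $1$. The corresponding solutions converge to $u_f(X')$ locally in $W^{1,2}$. So \eqref{BMOp} fails for bounded data in dimension $n$ as well. \qed

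\begin{thebibliography}{AGMT}

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem[An]{An} A. Ancona, \textit{On strong barriers and an inequality of Hardy for domains in $\RR^n$}. J. London Math. Soc. \textbf{34} (1986).

\bibitem[AGMT]{AGMT} J. Azzam, J. Garnett, M. Mourgoglou, X. Tolsa, \textit{Uniform rectifiability, elliptic measure, square functions, and $\ep$-approximability via an ACF monotonicity formula}. arXiv:1612.02650.

\bibitem[BL]{BL} B. Bennewitz, J.L. Lewis, \textit{On weak reverse H\"older inequalities for nondoubling harmonic measures}. Complex Var. Theory Appl. \textbf{49} (2004).

\bibitem[CFK]{CFK} L. Caffarelli, E. Fabes, C. Kenig, \textit{Completely singular elliptic-harmonic measures}. Indiana Univ. Math. J. \textbf{30} (1981).

\bibitem[CJT]{CJT} Y. Cai, C. Jeznach, X. Tolsa, \textit{A circular Cantor construction without dimension drop for harmonic measure}. arXiv:2610.15759.

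\bibitem[CHM]{CHM} M. Cao, P. Hidalgo-Palencia, J.M. Martell, \textit{Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity}. arXiv:2202.06363.

\bibitem[CY]{CY} M. Cao, K. Yabuta, \textit{Absolute continuity of degenerate elliptic measure}. arXiv:2109.04860.

\bibitem[Ch]{Ch} M. Christ, \textit{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}. Colloq. Math. \textbf{60/61} (1990).

\bibitem[CR]{CR} R. Coifman, R. Rochberg, \textit{Another characterization of BMO}. Proc. Amer. Math. Soc. \textbf{79} (1980).

\bibitem[DFM]{DFM} G. David, J. Feneuil, S. Mayboroda, \textit{Elliptic theory for sets with higher co-dimensional boundaries}. Mem. Amer. Math. Soc. \textbf{274} (2021).

\bibitem[DM]{DM} G. David, S. Mayboroda, \textit{Good elliptic operators on Cantor sets}. Adv. Math. \textbf{383} (2021).

\bibitem[DS]{DS} G. David, S. Semmes, \textit{Analysis of and on uniformly rectifiable sets}. Amer. Math. Soc., 1993.

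\bibitem[DKP]{DKP} M. Dindo\v s, C. Kenig, J. Pipher, \textit{BMO solvability and the $A_\infty$ condition for elliptic operators}. J. Geom. Anal. \textbf{21} (2011).

\bibitem[DK]{DK} H. Dong, S. Kim, \textit{Green's matrices of second order elliptic systems with measurable coefficients in two dimensional domains}. Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[FS]{FS} C. Fefferman, E.M. Stein, \textit{$H^p$ spaces of several variables}. Acta Math. \textbf{129} (1972).

\bibitem[FP]{FP} J. Feneuil, B. Poggi, \textit{Generalized Carleson perturbations of elliptic operators and applications}. Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[Ga]{Ga} J.M. Gallegos, \textit{One-sided Rellich inequalities, regularity problem and uniform rectifiability}. arXiv:2506.03431.

\bibitem[GMT]{GMT} J. Garnett, M. Mourgoglou, X. Tolsa, \textit{Uniform rectifiability from Carleson measure estimates and $\ep$-approximability of bounded harmonic functions}. Duke Math. J. \textbf{167} (2018).

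\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \textit{Nonlinear potential theory of degenerate elliptic equations}. Oxford University Press, 1993.

\bibitem[HL]{HL} S. Hofmann, P. Le, \textit{BMO solvability and absolute continuity of harmonic measure}. J. Geom. Anal. \textbf{28} (2018); arXiv:1607.00418.

\bibitem[HLMN]{HLMN} S. Hofmann, P. Le, J.M. Martell, K. Nystr\"om, \textit{The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability}. Anal. PDE \textbf{10} (2017).

\bibitem[HMM]{HMM} S. Hofmann, J.M. Martell, S. Mayboroda, \textit{Uniform rectifiability, Carleson measure estimates, and approximation of harmonic functions}. Duke Math. J. \textbf{165} (2016).

\bibitem[Ke]{Ke} C. Kenig, \textit{Harmonic analysis techniques for second order elliptic boundary value problems}. CBMS Regional Conference Series \textbf{83}, 1994.

\bibitem[KZ]{KZ} T. Kilpel\"ainen, X. Zhong, \textit{Growth of entire $\mathcal A$-subharmonic functions}. Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003).

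\bibitem[KKM]{KKM} J. Kinnunen, E.-K. Kurki, C. Mudarra, \textit{Characterizations of weak reverse H\"older inequalities on metric measure spaces}. arXiv:2107.05022.

\bibitem[MZ]{MZ} S. Mayboroda, Z. Zhao, \textit{Square function estimates, the BMO Dirichlet problem, and absolute continuity of harmonic measure on lower-dimensional sets}. Anal. PDE \textbf{12} (2019), 1843--1890.

\bibitem[Ts]{Ts} B. Tsirelson, \textit{Triple points: from non-Brownian filtrations to harmonic measures}. Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[Zh]{Zh} Z. Zhao, \textit{BMO solvability and the $A_\infty$ condition of the elliptic measure in uniform domains}. arXiv:1602.00717.

\end{thebibliography}
\end{document}
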